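# Sharp regularity in the full Hölder scale for degenerate complex Hessian type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinew, Do and Tô proved that the viscosity solution of $f(\lambda(Hu))=\psi(z,u)$ is $C^\alpha$ up to the boundary when the boundary values are $C^{2\alpha}$, $\psi$ is $C^\alpha$, and $\alpha<1$. We extend this to the whole range $0<\alpha\le2$, allowing $\psi$ to vanish. In the new range $1<\alpha<2$ we obtain global Hölder continuity of the gradient, with sharp exponents for the boundary values, the right-hand side and the domain. We also prove interior regularity without loss of derivatives, up to $C^{1,1}$, on domains of class $C^{2,\gamma}$ for every $\gamma>0$.

## 1. Introduction

Let $n\ge2$, and let $\Gamma\subsetneq\mathbb R^n$ be an open convex symmetric cone containing the positive orthant $\Gamma_n$. Let $f\in C(\overline\Gamma)$ be symmetric, concave, homogeneous of degree one, positive in $\Gamma$ and zero on $\partial\Gamma$. Examples are $\sigma_k^{1/k}$, the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, and $\min_i\lambda_i$. Writing $Hu=(u_{j\bar k})$, we study
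$$f(\lambda(Hu))=\psi(z,u)\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega. \tag{1}$$
Here $\varphi$ is continuous, and $\psi(z,s)\ge0$ is continuous on $\overline\Omega\times\mathbb R$ and nondecreasing in $s$.

The domain $\Omega\Subset\mathbb C^n$ is *strictly $\Gamma$-pseudoconvex*: it has a $C^2$ defining function $\rho$ with $\lambda(H\rho)\in\Gamma$ on $\overline\Omega$. (It suffices to require this on $\partial\Omega$; see [DDT, Lemma 2].) The regularity class of $\Omega$ means that of $\rho$.

A *solution* is a function $u\in C(\overline\Omega)$ with boundary values $\varphi$ such that, at contact points:

- every $C^2$ upper test $q$ satisfies $\lambda(Hq)\in\overline\Gamma$ and $f(\lambda(Hq))\ge\psi(z,u)$;
- every $C^2$ lower test $q$ with $\lambda(Hq)\in\overline\Gamma$ satisfies $f(\lambda(Hq))\le\psi(z,u)$.

For $\psi>0$ this is the notion used in [DDT]. There is a unique solution (Section 2).

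We write $\mathrm{Lip}_\alpha=C^{k,\alpha-k}$, where $k$ is the integer with $k<\alpha\le k+1$. Thus $\mathrm{Lip}_2=C^{1,1}$ and $\mathrm{Lip}_4=C^{3,1}$.

### Previous results

**Below Lipschitz regularity.** Dinew, Do and Tô [DDT] proved that $u\in C^\alpha(\overline\Omega)$ if $0<\alpha<1$, $\varphi\in C^{2\alpha}$, and $\psi>0$ is $C^\alpha$ in $z$. This followed work of Bedford–Taylor [BT] on the Monge–Ampère equation and of Charabati [Ch] on $k$-Hessian equations.

**The endpoint.** Krylov [K2, K3] proved global $C^{1,1}$ regularity when $\partial\Omega,\varphi\in C^{3,1}$ and $\psi=\psi(z)\in C^{1,1}$. Ivochkina, Trudinger and Wang [ITW] gave a shorter proof for real Hessian equations.

**Interior regularity.** For the Monge–Ampère equation on a ball, [BT] gives interior $C^{1,1}$ regularity from $C^{1,1}$ data, and Li–Li–Zhang [LLZ] give $C^\alpha$ and $C^{1,\alpha}$ versions. For general $f$, Zhou [Z] proved interior $C^{0,1}$ and $C^{1,1}$ regularity from data of the same class, on $C^3$ domains.

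**Global Hölder gradient estimates.** With less than $C^{3,1}$ data, these are known for particular operators. Caffarelli–Tang–Wang [CTW] treat the real Monge–Ampère equation and convex envelopes. Lyu [L] obtains some gradient Hölder exponent for the real $2$-Hessian equation with positive density and $C^{2,\beta}$ boundary and boundary values. Huang–Zhang [HZ] obtain $C^{2,\alpha}$ regularity for the complex Monge–Ampère equation with positive $C^\alpha$ density and $C^3$ boundary and boundary values.

### New results

**Theorem A.** *Let $0<\alpha\le2$. Assume that $\varphi\in\mathrm{Lip}_{2\alpha}(\partial\Omega)$ and that $\psi\in\mathrm{Lip}_\alpha(\overline\Omega\times[-m,m])$ for every $m$. If $\alpha>1$, assume also that $\Omega$ is of class $\mathrm{Lip}_{2\alpha}$. Then the solution of (1) belongs to $\mathrm{Lip}_\alpha(\overline\Omega)$.*

Explicitly, for $0<\beta\le1$:

| $\partial\Omega$ and $\varphi$ | $\psi$ | $u$ on $\overline\Omega$ |
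|---|---|---|
| $C^{2,\beta}$ | $C^{1,\beta/2}$ | $C^{1,\beta/2}$ |
| $C^{3,\beta}$ | $C^{1,(1+\beta)/2}$ | $C^{1,(1+\beta)/2}$ |

**Theorem B.** *Let $\Omega$ be of class $C^{2,\gamma}$ for some $\gamma\in(0,1]$, and let $0<\alpha\le2$. Assume that $\varphi\in\mathrm{Lip}_\alpha(\partial\Omega)$ and $\psi=\psi(z)\in\mathrm{Lip}_\alpha(\overline\Omega)$. Then, for $|y|\le\frac12\operatorname{dist}(z,\partial\Omega)$,*
$$|u(z+y)+u(z-y)-2u(z)|\le C\big(\|\varphi\|_{\mathrm{Lip}_\alpha}+\|\psi\|_{\mathrm{Lip}_\alpha}\big)\frac{|y|^\alpha}{\operatorname{dist}(z,\partial\Omega)^{\alpha/2}},$$
*where $C=C(f,\Omega,\alpha)$. In particular, $u$ is locally $\mathrm{Lip}_\alpha$ in $\Omega$ if $\alpha\ne1$.*

**Theorem C.** *For $1<\alpha\le2$, Theorem A fails if any one of the three exponents, for $\varphi$, $\Omega$ or $\psi$, is lowered, even when the other two data are smooth. For $\varphi$ and $\Omega$, this happens for every $f$ with $(1,0,\dots,0)\notin\Gamma$. This includes the Monge–Ampère, $k$-Hessian and Hessian quotient operators with $k\ge2$.*

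The cases $\alpha\le1$ and $\alpha=2$ of Theorem A are essentially known. To my knowledge, the range $1<\alpha<2$ is new even for the homogeneous complex Monge–Ampère equation. Theorem B lowers the boundary regularity in Zhou's $C^{1,1}$ theorem from $C^3$ to $C^{2,\gamma}$ and covers the intermediate exponents. At $\alpha=1$ it gives only the Zygmund class.

**Method.** We smooth the domain as well as the data. To get the sharp exponent, we need a $C^{1,1}$ estimate that is *linear* in the fourth derivatives of the defining function, with a constant controlled by its $C^{2,\gamma}$ norm (Proposition 3). The main new tool is the barrier of Lemma 4, which uses no third derivatives of the boundary.

Differentiating along infinitesimal similarities, and comparing the Hessian with a quadratic form, are ideas of Krylov, also used in [Z]. The outline of the boundary argument follows [K3, ITW]. The final summation is the usual argument from real interpolation.

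## 2. Bellman form, existence, and the case $\alpha\le1$

Identify $\mathbb C^n$ with $\mathbb R^{2n}$. For a real symmetric matrix $X$, let $X_{\mathbb C}$ be the complex Hessian of $\frac12Xx\cdot x$. Symmetric concave functions of eigenvalues are concave functions of matrices, and likewise for convex sets. Hence
$$\mathcal C=\{(X,s):\lambda(X_{\mathbb C})\in\overline\Gamma,\ f(\lambda(X_{\mathbb C}))\ge s\}$$
is a closed convex cone. It contains every $(X,s)$ with $X\ge0\ge s$, has $(I,0)$ in its interior, and does not contain $(-I,0)$. Therefore
$$F(X,s)=\max\{t:(X-tI,s)\in\mathcal C\}$$
is finite, concave, homogeneous, nondecreasing in $X$ and nonincreasing in $s$. Also $F(X+tI,s)=F(X,s)+t$. It follows that
$$F(X,s)=\min_{(a,b)\in\mathcal K}\big(\operatorname{tr}(aX)-bs\big), \tag{2}$$
where $\mathcal K$ is a compact convex set of pairs with $a\ge0$, $\operatorname{tr}a=1$ and $b\ge0$. Both $F$ and $\mathcal K$ are invariant under conjugation by $U(n)\subset O(2n)$. Averaging over $U(n)$ shows that $(I/2n,b_0)\in\mathcal K$ for some $b_0$.

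We have $F\ge0$ exactly on $\mathcal C$. We have $F>0$ exactly when $\lambda(X_{\mathbb C})\in\Gamma$ and $f(\lambda(X_{\mathbb C}))>s$. So (1) is equivalent to
$$F(D^2u,\psi(x,u))=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega \tag{3}$$
in the usual viscosity sense [CIL]. From now on we study (3), where $\psi$ may have either sign.

Let $d$ be a large multiple of $-\rho$, so that $F(-D^2d,0)\ge2$ on $\overline\Omega$. Thus $\operatorname{tr}(aD^2d)\le-2$ for all $(a,b)\in\mathcal K$, and $d$ is comparable to the distance to $\partial\Omega$. Extend $d$ with the same regularity, so that it is negative outside $\overline\Omega$ and constant outside a ball.

**Lemma 1.** *Let $U\subset B_R(0)$ be open, and let $\psi\in C(\overline U\times\mathbb R)$ be nondecreasing in $s$. Let $u$ and $-v$ be bounded and upper semicontinuous on $\overline U$. Suppose that, for some $\epsilon\ge0$,*
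$$F(D^2u,\psi(x,u))\ge-\epsilon,\qquad F(D^2v,\psi(x,v))\le\epsilon$$
*in the viscosity sense. Then $u-v\le\max_{\partial U}(u-v)^++R^2\epsilon$.*

*Proof.* Take $\epsilon'>\epsilon$ and put $w=u+\epsilon'(|x|^2-R^2)$. Suppose that $\max_{\overline U}(w-v)>\max_{\partial U}(w-v)^+$. The theorem on sums [CIL, Section 3] gives points $x_j,y_j$ with a common interior limit and $w(x_j)>v(y_j)$, and matrices $X_j\le Y_j$, such that
$$2\epsilon'-\epsilon\le F(X_j,\psi(x_j,w(x_j)))\le F(Y_j,\psi(x_j,v(y_j)))\le\epsilon+o(1).$$
This is a contradiction. Now let $\epsilon'\downarrow\epsilon$. ∎

**Lemma 2.** *Problem (3) has a unique solution. If $\varphi\in C^2(\overline\Omega)$, then $|u-\varphi|\le Ad$, where $A=\sup_\Omega|F(D^2\varphi,\psi(x,\varphi))|$.*

*Proof.* For $C^2$ data, (2) shows that $\varphi-Ad$ is a subsolution and $\varphi+Ad$ is a supersolution. Apply Perron's method [CIL, Theorem 4.1] and Lemma 1. Continuous data follow by uniform approximation and Lemma 1. ∎

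Fix $\zeta\in C_c^\infty(\mathbb R^{2n})$ with integral one and vanishing moments of orders $1,2,3$. Put $\zeta_t=t^{-2n}\zeta(\cdot/t)$.

**Proof of Theorem A for $\alpha\le1$.** Extend $\varphi$ to $\mathbb R^{2n}$ and put $\varphi_h=\varphi*\zeta_{\sqrt h}$, for $0<h\le\operatorname{diam}\Omega$. Then $|\varphi_h-\varphi|\le Ch^\alpha$ and $\|\varphi_h\|_{C^2}\le Ch^{\alpha-1}$. Lemmas 1 and 2 give
$$|u-\varphi_h|\le C(h^\alpha+h^{\alpha-1}d).$$
Taking $h=|x-x'|$ gives $|u(x)-u(x')|\le C|x-x'|^\alpha$ for $x\in\overline\Omega$ and $x'\in\partial\Omega$.

We finish with Walsh's translation argument [W]. On $\Omega\cap(\Omega-y)$, the function $u(\cdot+y)$ solves the equation with an error of at most $C|y|^\alpha$. On the boundary of this set it differs from $u$ by at most $C|y|^\alpha$. Lemma 1 gives the result. ∎

This argument uses Hölder continuity of $\psi$ only in $z$, as in [DDT].

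## 3. The main estimate

In Sections 3–5 the data are smooth and satisfy the following conditions, for some $C_0\ge1$ and $\gamma\in(0,1]$.

- **(S1)** $\Omega=\{d>0\}\subset B_{C_0}(0)$ and $\|d\|_{C^{2,\gamma}(\mathbb R^{2n})}\le C_0$. On $\overline\Omega$ we have $d+|\nabla d|\ge1/C_0$ and $F(-D^2d,0)\ge1$.
- **(S2)** $\|\varphi\|_{C^2(\mathbb R^{2n})}\le C_0$.
- **(S3)** On $\overline\Omega\times\mathbb R$ we have $|\psi(x,0)|+|\nabla_{x,s}\psi|\le C_0$ and $\psi_s\ge0$.

Assume that the following quantities are finite:
$$\Lambda_0=1+\|D^2_{x,s}\psi\|_\infty,\qquad \Lambda=\Lambda_0+\|D^4d\|_\infty+\|D^4\varphi\|_\infty.$$
In these sections, constants $C$ depend only on $n,f,\gamma,C_0$.

**Proposition 3.** *The solution of (3) belongs to $C^{1,1}(\overline\Omega)$ and satisfies $\|u\|_{C^1}\le C$. Almost everywhere,*
$$|D^2u|\le C\Lambda_0/d, \tag{4}$$
$$|D^2u|\le C\Lambda. \tag{5}$$

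### Regularization

For $0<\theta<1$, let $\tilde F_\theta$ be the mollification of $F$ in $(X,s)$ by a nonnegative radial kernel of radius $\theta$. Put
$$F_\theta(X,s)=(1-\theta)\tilde F_\theta(X,s)+\theta\Big(\frac{\operatorname{tr}X}{2n}-b_0s\Big).$$
This function is smooth, concave, uniformly elliptic and $U(n)$-invariant. Its gradient has the form $(a,-b)$ with $(a,b)\in\mathcal K$. By (2) and Euler's identity for $F$,
$$F_\theta(X,s)\le\frac{\operatorname{tr}X}{2n}-b_0s,\qquad |F_\theta(X,s)-DF_\theta(X,s)\cdot(X,s)|\le C. \tag{6}$$

We use the classical Evans–Krylov existence theorem ([K1], [CKNS]; see also [GT, Chapter 17]) in the following form. Suppose that $G(X,x,s)$ is smooth with bounded first and second derivatives, uniformly elliptic and concave in $X$, and nonincreasing in $s$. Then $G(D^2u,x,u)=0$, with smooth Dirichlet data on a smooth bounded domain, has a solution that is smooth up to the boundary.

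So (3), with $F_\theta$ in place of $F$, has a solution in $C^\infty(\overline\Omega)$. It suffices to prove the bounds for this solution uniformly in $\theta$, because stability and uniqueness of viscosity solutions then allow $\theta\to0$. We denote this smooth solution by $u$ until the end of Section 5.

### Linearization

Put $\Psi(x)=\psi(x,u(x))$ and $(a,-b)=DF_\theta(D^2u,\Psi)$. Define
$$Lw=\operatorname{tr}(aD^2w),\qquad c=b\,\psi_s(x,u)\in[0,C].$$
We have $Ld\le-1$ and $L|x-y|^2=2$. Let $U\subset\Omega$ be open, and suppose that $(L-c)w\ge-A$ in $U$, with $A\ge0$. The maximum principle gives
$$w\le\max_{\partial U}w^++Ad, \tag{7}$$
$$w\le A|x-y|^2\text{ on }\partial U\quad\Longrightarrow\quad w\le A(|x-y|^2+3d)\text{ in }U. \tag{8}$$
Both statements also hold with $c$ replaced by $0$.

The barriers of Lemma 2 work for $F_\theta$ and give $|u-\varphi|\le Cd$. Since $(L-c)u_k=b\psi_{x_k}$, estimate (7) gives $\|u\|_{C^1}\le C$. By (6),
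$$|Lu|\le C,\qquad \Delta u\ge-C. \tag{9}$$
In particular, an upper bound for $D^2u$ gives a two-sided bound.

The function $V=(u-\varphi)/d$ is smooth on $\overline\Omega$, and $|V|\le C$. On $\partial\Omega$,
$$D^2u=D^2\varphi+VD^2d+\nabla d\otimes\nabla V+\nabla V\otimes\nabla d. \tag{10}$$
Hence $|u_{\tau\tau}|\le C$ for unit tangent vectors $\tau$.

Let $\mathfrak h=\mathbb RI\oplus\mathfrak u(n)$, viewed as a space of real matrices. Since $U(n)$ is transitive on the sphere,
$$\text{for }e\ne0\text{ and any }y\text{ there is }P\in\mathfrak h\text{ with }P^Te=y,\quad |P|\le C|y|/|e|. \tag{11}$$

Consider a vector field $\xi(x)=\xi_0+P(x-x_0)$ with $P\in\mathfrak h$. Write $\xi w=\xi\cdot\nabla w$, so that $\xi\xi w=D^2w(\xi,\xi)+P\xi\cdot\nabla w$. We claim that, pointwise,
$$|L(\xi u)|\le C(|\xi|+|P|),\qquad (L-c)(\xi\xi u)\ge-C\Lambda_0(|\xi|^2+|P|^2). \tag{12}$$

To see this, write $P=\omega I+S$ with $S\in\mathfrak u(n)$, and let $\Phi_t$ be the flow of $\xi$. Invariance gives
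$$F_\theta\big(D^2(e^{-2\omega t}u\circ\Phi_t),\Psi\circ\Phi_t\big)=0.$$
Differentiating once and twice at $t=0$ and using concavity, we get
$$L(\xi u)=b\,\xi\Psi+2\omega Lu,\qquad L(\xi\xi u)\ge b\,\xi\xi\Psi+4\omega L(\xi u)-4\omega^2Lu.$$
Now (12) follows from (9), the bound $|\nabla\Psi|\le C$, and
$$\xi\xi\Psi\ge\psi_s\,\xi\xi u-C\Lambda_0|\xi|^2-C|P||\xi|.$$

## 4. Proof of the interior estimate (4)

Write $\langle y,y'\rangle_a=ay\cdot y'$ and $|y|_a^2=ay\cdot y\le|y|^2$. For a field of symmetric matrices $B$, write $B(x,\xi)=B(x)\xi\cdot\xi$.

**Lemma 4.** *There are $d_1,\beta,c_0>0$, depending only on $n,f,\gamma,C_0$, and a smooth field $B$ on $\{0<d\le d_1\}$ with the following properties.*

**(i)** *$\beta I\le B\le CI/d$. If $x_j\to x_0\in\partial\Omega$, $\xi_j\to\xi_0$ and $B(x_j,\xi_j)$ is bounded, then $\xi_0$ is tangent to $\partial\Omega$.*

**(ii)** *$B\ge\frac34d_1I$ where $d=d_1$, and $B\le\frac38d_1I$ where $d=d_1/8$.*

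**(iii)** *If $0<d(x_0)<d_1$ and $|\xi_0|=1$, there are $r\in\mathbb R$ and $P_0\in\mathfrak h$ with $|P_0|\le C$ such that $\xi(x)=\xi_0+(rI+P_0)(x-x_0)$ satisfies*
$$L\big[B(x,\xi(x))\big]\le-c_0(1+r^2)+C|B\xi_0|_a^2\qquad\text{at }x_0.$$

*Proof.* We choose small parameters $\kappa$, $d_1$ and $\beta\le d_1/8$, in this order. Until they are fixed, $C$ is independent of them. Put
$$\sigma=\gamma/4,\qquad \varepsilon=d^\sigma,\qquad \delta=d+\beta,\qquad q=|\nabla d|_a^2,\qquad Q=1+q/d.$$
For small $d_1$, we have $|\nabla d|\ge1/(2C_0)$ and $\varepsilon\le1/4$ on the layer $\{0<d\le d_1\}$. Also $d\le\sqrt d\le\varepsilon^2$ there.

*Step 1: smoothing the normal at scale $\sqrt d$.* Let $\mathcal N(x,t)=(\nabla d*\zeta_t)(x)$. Convolution with $\zeta_t$ reproduces affine functions. Subtracting the first-order Taylor polynomial of $\nabla d$ therefore gives
$$|\mathcal N-\nabla d|\le Ct^{1+\gamma},\qquad |D_x\mathcal N-D^2d|+|\partial_t\mathcal N|\le Ct^\gamma,\qquad |D^2_{x,t}\mathcal N|\le Ct^{\gamma-1}.$$
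Set $N(x)=\mathcal N(x,\sqrt{d(x)})$ and $E=N-\nabla d$. We have $|\nabla\sqrt d|_a^2\le Q$ and $|L\sqrt d|\le CQ/\sqrt d$. The chain rule gives, for each component $k$,
$$|E|\le C\varepsilon^2\sqrt d,\qquad |\nabla E_k|_a\le C\varepsilon^2\sqrt Q,\qquad |LN_k|\le C\varepsilon^2Q/\sqrt d. \tag{13}$$

*Step 2: the barrier.* Define
$$g(d)=d-d^{1+\sigma}+\beta(1+d^\sigma),\qquad \ell(d)=\kappa\int_0^d\frac{1+s^\sigma}{s+\beta}\,ds,$$
$$B(x,\xi)=g(d)|\xi|^2+\frac{(N\cdot\xi)^2}{\ell(d)}.$$
Direct calculation gives $g\ge\beta$ and
$$\tfrac34\delta\le g\le\tfrac54\delta,\qquad \max\Big(\frac12,\frac{\sigma\varepsilon\delta}d\Big)\le g'\le1+\frac{\varepsilon\delta}d,\qquad g''\le-\frac{\sigma\varepsilon\delta}{2d^2}, \tag{14}$$
$$\ell\ge\frac{\kappa d}\delta,\qquad \frac\kappa\delta\le\ell'\le\frac{2\kappa}\delta,\qquad \ell''\ge\frac{\kappa\sigma\varepsilon}{d\delta}-\frac{2\kappa}{\delta^2}. \tag{15}$$

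Fix $x_0$ and $\xi_0$. All computations below are evaluated at $x_0$. Put
$$p=\frac{N\cdot\xi_0}\ell,\qquad r=p\ell',\qquad m=\frac{\kappa p^2}\delta,\qquad Z=Q\Big(m+\frac\delta d\Big).$$
Then
$$m\le pr\le2m,\qquad r^2\le\frac{4\kappa m}\delta,\qquad \frac{|p|}{\sqrt d}\le\kappa^{-1/2}\Big(m+\frac\delta d\Big). \tag{16}$$
By (11), choose $P_0\in\mathfrak h$ with $P_0^T\nabla d=-D^2d\,\xi_0$ and $|P_0|\le C$. Let $P=rI+P_0$, let $\xi(x)=\xi_0+P(x-x_0)$, and let $\eta(x)=N(x)\cdot\xi(x)$.

*Step 3: the term $\eta^2/\ell$.* By the choice of $P_0$,
$$\nabla\eta-r\nabla d=\sum_k\xi_{0,k}\nabla E_k+P^TE.$$
Also
$$L\eta=\xi_0\cdot LN+2\sum_k\langle\nabla d_k+\nabla E_k,\nabla\xi_k\rangle_a,\qquad \sum_k\langle\nabla d_k,\nabla\xi_k\rangle_a=rLd+O(1).$$
So (13) and the inequality $1\le\varepsilon^2/\sqrt d$ give
$$|\nabla\eta-r\nabla d|_a^2\le C\varepsilon^4(Q+r^2d),\qquad |L\eta-2rLd|\le C\varepsilon^2Q\,(d^{-1/2}+|r|).$$
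We insert these bounds into the identity
$$L(\eta^2/\ell)=2pL\eta-p^2(\ell'Ld+\ell''q)+\frac2\ell|\nabla\eta-r\nabla d|_a^2.$$
The terms containing $Ld$ add up to $3pr\,Ld\le-3m$. By (15) and (16),
$$L(\eta^2/\ell)\le-3m-\sigma\varepsilon\frac{mq}d+2\frac{mq}\delta+\frac C\kappa\varepsilon^2Z. \tag{17}$$

*Step 4: the term $g|\xi|^2$.* We have
$$\begin{aligned}
L(g|\xi|^2)&\le-g'+g''q+Cg'\sqrt q\,(1+|r|)+C\delta(1+r^2)\\
&\le-\tfrac34g'+g''q+C(g'q+\delta)(1+r^2).
\end{aligned}$$
Since $g'\le2\delta/d$, we have $g'q+\delta\le2dZ\le2\varepsilon^2Z$. Using (14) and (16) for the terms containing $r^2$, we obtain
$$L(g|\xi|^2)\le-\frac34g'-\frac\sigma2\varepsilon\frac{\delta q}{d^2}+C\kappa\Big(m+\frac{mq}\delta+\varepsilon\frac{mq}d\Big)+C\varepsilon^2Z. \tag{18}$$

*Step 5: choosing the parameters.* Since $B\xi_0=g\xi_0+pN$, we have $p\nabla d=B\xi_0-g\xi_0-pE$. Thus
$$\frac{mq}\delta=\frac\kappa{\delta^2}|p\nabla d|_a^2\le\frac3{\beta^2}|B\xi_0|_a^2+C\kappa+C\varepsilon^4m. \tag{19}$$
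Add (17) and (18), use (19), and fix $\kappa$ so that $C\kappa\le\sigma/2$. Since $\sigma/2\le g'/4$, we get
$$L[B(x,\xi(x))]\le-\frac12g'-2m-\frac\sigma2\varepsilon\frac qd\Big(m+\frac\delta d\Big)+\frac C\kappa\varepsilon^2Z+\frac C{\beta^2}|B\xi_0|_a^2.$$
By (14), $\frac14g'+m\ge\frac\sigma4\varepsilon(m+\delta/d)$. Therefore
$$L[B(x,\xi(x))]\le-\frac18-m-\Big(\frac\sigma4-\frac C\kappa\varepsilon\Big)\varepsilon Z+\frac C{\beta^2}|B\xi_0|_a^2.$$
Fix $d_1$ so small that the bracket is nonnegative on the layer. This choice is independent of $\beta$. Since $m\ge\beta r^2/(4\kappa)$, property (iii) holds once $\beta$ is fixed.

Where $d=d_1$, we have $g\ge\frac34d_1$. Where $d=d_1/8$, we have
$$g\le\frac5{16}d_1,\qquad \frac{|N|^2}\ell\le\frac C{\kappa\log(1+d_1/(8\beta))}.$$
Fix $\beta$ so that the last expression is at most $d_1/16$. This proves (ii).

Finally, (i) follows from $g\ge\beta$, from (14) and (15), and from the fact that $\ell\to0$ and $N-\nabla d\to0$ at the boundary. ∎

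**Proof of (4).** Put
$$W(x,\xi)=D^2u(\xi,\xi)+|\nabla u|^2|\xi|^2,\qquad \mu=\sup\Big\{\frac{W(x,\xi)}{B(x,\xi)}:0<d(x)\le d_1,\ |\xi|=1\Big\}.$$
The number $\mu$ is finite by (i). We claim that $\mu\le C\Lambda_0$. We may assume $\mu\ge1$. Let $(x_0,\xi_0)$ be the limit of a convergent maximizing sequence.

*Case 1: $d(x_0)=0$.* Along the sequence $B$ is bounded, so $\xi_0$ is tangent. By (10), $W(x_0,\xi_0)\le C$. Hence $\mu\le C/\beta$.

*Case 2: $d(x_0)=d_1$.* Apply (7) and (12) to $u_{\xi_0\xi_0}$ on $\{d>d_1/8\}$. Together with (ii), this gives
$$\tfrac34d_1\mu\le W(x_0,\xi_0)\le\tfrac38d_1\mu+C\Lambda_0.$$

*Case 3: $0<d(x_0)<d_1$.* Put $J^2=\sum_k|\nabla u_k|_a^2$ at $x_0$. The quadratic form $(W-\mu B)(x_0,\cdot)$ is nonpositive and vanishes at $\xi_0$. Hence $\mu B\xi_0=D^2u\,\xi_0+|\nabla u|^2\xi_0$, and so
$$\mu^2|B\xi_0|_a^2\le2J^2+C. \tag{20}$$

Take $\xi(x)$ from (iii), and write its matrix as $P=\omega I+S$ with $S\in\mathfrak u(n)$. Then $|S|\le C$ and $|\omega|\le|r|+C$. We estimate $L$ at $x_0$ on each term of
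$$W(x,\xi(x))=\xi\xi u-P\xi\cdot\nabla u+|\nabla u|^2|\xi|^2.$$

For the first term, $W(x_0,\xi_0)>0$ gives $\xi\xi u\ge-C(1+|r|)$. Thus (12) yields $L(\xi\xi u)\ge-C\Lambda_0(1+r^2)$.

For the second term, write
$$P\xi=\big[P\xi_0+(\omega^2I+2\omega S)(x-x_0)\big]+S^2(x-x_0).$$
Estimate (12) applies to the field in brackets. The other field vanishes at $x_0$ and has bounded matrix, so it contributes at most $CJ$. Hence $|L(P\xi\cdot\nabla u)|\le C(1+r^2+J)$.

For the third term, the bound $|Lu_k|\le C$ gives
$$L(|\nabla u|^2|\xi|^2)\ge2J^2-CJ(1+|r|)-C(1+r^2).$$

Altogether, $L[W(x,\xi(x))]\ge J^2-C\Lambda_0(1+r^2)$. The function $(W-\mu B)(x,\xi(x))$ has a local maximum at $x_0$. So (iii) and (20) give
$$0\ge J^2+(c_0\mu-C\Lambda_0)(1+r^2)-C(J^2+1)/\mu.$$
This forces $\mu\le C\Lambda_0$, and the claim is proved.

By (i), $D^2u\le C\Lambda_0I/d$ on the layer. By (7) and (12), this bound extends to $\{d>d_1\}$. The lower bound follows from (9). ∎

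## 5. Proof of the global estimate (5)

Put $M=\Lambda+\sup_\Omega|D^2u|$ and $K=\sqrt\Lambda$. Interpolation between second and fourth derivatives gives $|D^3d|+|D^3\varphi|\le CK$. Let $v=V|_{\partial\Omega}$, and let $\nabla^Tv$ be its tangential gradient.

Take any boundary point as the origin, and let $\tau$ be a unit tangent vector there. By (11), choose $P\in\mathfrak h$ with $P^T\nabla d(0)=-D^2d(0)\tau$ and $|P|\le C$. In this section put
$$\xi(x)=\tau+Px,\qquad \eta=\xi d.$$
Then $\eta(0)=0$ and $\nabla\eta(0)=0$. Consequently, on $\overline\Omega$,
$$|\eta|\le CK|x|^2,\qquad |\eta|\le C|x|^{1+\gamma},\qquad |\xi\eta|\le CK|x|. \tag{21}$$

**Step 1: mixed derivatives.** Let $w=\xi(u-\varphi)=V\eta+d\,\xi V$. Then $|Lw|\le CK$ in $\Omega$, and $|w|\le CK|x|^2$ on $\partial\Omega$. Also $\nabla w(0)=V_\tau(0)\nabla d(0)$. Applying (8) to $\pm w$ gives $|V_\tau(0)|\le CK$. Thus $|\nabla^Tv|\le CK$ on all of $\partial\Omega$.

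By (S1), the boundary is a graph with bounded $C^2$ norm in balls of a uniform radius. Since also $|v|\le C$, we get
$$|v(x)-v(0)|\le CK|x|\qquad\text{on }\partial\Omega. \tag{22}$$
By (10), the mixed tangential–normal second derivatives of $u$ on $\partial\Omega$ are bounded by $CK$, and the normal derivative of $V$ is bounded by $CM$. So for every vector $e$,
$$|V_e|\le C(K|e|+M|d_e|)\qquad\text{on }\partial\Omega. \tag{23}$$

**Step 2: almost tangential directions.** Fix $y\in\Omega$ and a unit vector $e$. By (10) and (23), for $x\in\partial\Omega$,
$$u_{ee}(x)\le C\Lambda+CMd_e(x)^2\le C\Lambda+CMd_e(y)^2+CM|x-y|^2.$$
Subtract the first two terms on the right from $u_{ee}$, apply (12) and (8), and evaluate at $y$. By homogeneity in $e$, we obtain
$$D^2u(e,e)\le C\Lambda|e|^2+CM\big(d_e^2+d|e|^2\big)\qquad\text{in }\Omega,\text{ for all }e. \tag{24}$$

**Step 3: semiconcavity of $v$.** Let $0<\varrho<1$. The constants below do not depend on $\varrho$. Put $\tilde u=u-\varphi-v(0)d=(V-v(0))d$ and
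$$w=\xi\xi\tilde u=(V-v(0))\,\xi\eta+2\eta\,\xi V+d\,\xi\xi V.$$
By (12), $(L-c)w\ge-C\Lambda$. On $\partial\Omega$, estimates (21)–(23) give
$$w\le CK^2|x|^2+C|\eta|(K+M|\eta|)\le C\Lambda|x|^2+CM|x|^{2+2\gamma}.$$

On $\Omega\cap\partial B_\varrho(0)$ we have $w\le D^2u(\xi,\xi)+C$. Where $d\ge\varrho^{2+2\gamma}$, we use (4). Where $d<\varrho^{2+2\gamma}$, we use (24) and (21). In both cases,
$$w\le C\Lambda\varrho^{-4}+CM\varrho^{2+2\gamma}.$$

Thus (8) applies on $\Omega\cap B_\varrho(0)$ with
$$A=C\big(M\varrho^{2\gamma}+\Lambda\varrho^{-6}\big)\ge\Lambda,$$
and gives $w\le A(|x|^2+3d)$. Since $w(0)=0$ and $\nabla w(0)=\xi\xi V(0)\,\nabla d(0)$, it follows that $\xi\xi V(0)\le3A$.

Let $\chi$ be the geodesic of $\partial\Omega$ with $\chi(0)=0$ and $\chi'(0)=\tau$. At the origin,
$$\nabla d\cdot\chi''=-D^2d(\tau,\tau)=\nabla d\cdot P\tau.$$
So $P\tau-\chi''(0)$ is a tangent vector of length at most $C$, and
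$$(v\circ\chi)''(0)=\xi\xi V(0)-\nabla V(0)\cdot\big(P\tau-\chi''(0)\big)\le3A+CK\le CA.$$
This holds at every boundary point and in every unit tangent direction. Hence
$$v(x)\le v(0)+\nabla^Tv(0)\cdot x+CA|x|^2\qquad\text{on }\partial\Omega. \tag{25}$$
For small $|x|$ this follows by integrating along geodesics. For the remaining $x$ it follows from $|v|+|\nabla^Tv|\le CA$.

**Step 4: the double normal derivative.** Let $\nu$ be the inner unit normal at $0$, and put
$$w=\tilde u_\nu-|\nabla d(0)|\,\nabla^Tv(0)\cdot x.$$
Then $w(0)=0$ and $|Lw|\le CK$. On $\partial\Omega$ we have $\tilde u_\nu=(v-v(0))d_\nu$ and $d_\nu=|\nabla d(0)|+O(|x|)$. So (22) and (25) give $w\le CA|x|^2$ there. By (8), $\tilde u_{\nu\nu}(0)=w_\nu(0)\le CA$.

Combining this with (10) and Step 1, we get $D^2u\le CAI$ on $\partial\Omega$. By (7), (12) and (9),
$$M\le C\big(M\varrho^{2\gamma}+\Lambda\varrho^{-6}\big).$$
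Choose $\varrho$ with $C\varrho^{2\gamma}\le1/2$. Then $M\le C\Lambda$, which completes the proof of Proposition 3. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A for $1<\alpha\le2$.** Put $\gamma=\min(2\alpha-2,1)$. By the case $\alpha=1$, the solution $u$ is Lipschitz. Extend it to a bounded Lipschitz function on $\mathbb R^{2n}$. Extend $\varphi$ with finite $\mathrm{Lip}_{2\alpha}$ norm.

Replace $\psi(x,s)$ by $\psi(x,\chi(s))$, where $\chi$ is smooth, nondecreasing, constant near $\pm\infty$, and equal to the identity on the range of $u$. This does not change the solution. Then extend $\psi$ to $\mathbb R^{2n+1}$ with finite $\mathrm{Lip}_\alpha$ norm.

For small $h>0$, let $\bar\psi$ and $\bar u$ be the mollifications of $\psi$ and $u$ at scale $h$ by nonnegative even kernels. Define
$$d_h=d*\zeta_{\sqrt h}+C_1h^\alpha,\qquad \varphi_h=\varphi*\zeta_{\sqrt h},$$
$$\psi_h(x,s)=\bar\psi(x,s)+C_2h^{\alpha-1}\big(s-\bar u(x)\big).$$

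Choose $C_1$ so that $0<d_h-d\le Ch^\alpha$. Then $\Omega_h=\{d_h>0\}$ contains $\overline\Omega$ and lies within distance $Ch^\alpha$ of it. The derivative $\psi_s$ is $(\alpha-1)$-Hölder, and it is nonnegative on $\overline\Omega\times\mathbb R$. Hence $\bar\psi_s\ge-Ch^{\alpha-1}$ on $\overline\Omega_h\times\mathbb R$. Choose $C_2$ so that $\partial_s\psi_h\ge0$ there.

The functions $d_h$ are bounded in $C^{2,\gamma}$ and converge to $d$ in $C^2$. So $(d_h,\varphi_h,\psi_h)$ satisfies (S1)–(S3) with $C_0$ independent of $h$. The standard mollification estimates, including $|u-\bar u|\le Ch$ and $|D^2\bar u|\le C/h$, give
$$|D^4d_h|+|D^4\varphi_h|+|D^2\psi_h|\le Ch^{\alpha-2},$$
$$|\varphi_h-\varphi|+|\psi_h(x,u(x))-\psi(x,u(x))|\le Ch^\alpha.$$

Let $u_h$ solve (3) on $\Omega_h$ with data $\varphi_h,\psi_h$. On $\partial\Omega$ we have
$$|u_h-u|\le Cd_h+|\varphi_h-\varphi|\le Ch^\alpha.$$
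In $\Omega$, the function $u$ solves the equation of $u_h$ with an error of at most $Ch^\alpha$. Lemma 1 and (5) therefore give
$$\|u-u_h\|_{L^\infty(\Omega)}\le Ch^\alpha,\qquad \|u_h\|_{C^{1,1}(\overline\Omega)}\le Ch^{\alpha-2}. \tag{26}$$

If $\alpha=2$, let $h\to0$. If $\alpha<2$, fix a large $j_0$ and write
$$u=u_{2^{-j_0}}+\sum_{j\ge j_0}w_j,\qquad w_j=u_{2^{-j-1}}-u_{2^{-j}}.$$
By (26) and interpolation, $|\nabla w_j|\le C2^{-j(\alpha-1)}$. Consequently
$$\sum_{j\ge j_0}|\nabla w_j(x)-\nabla w_j(y)|\le C\sum_{j\ge j_0}\min\big(2^{-j(\alpha-1)},\,2^{j(2-\alpha)}|x-y|\big)\le C|x-y|^{\alpha-1}.$$
Thus $u\in C^{1,\alpha-1}(\overline\Omega)$. ∎

**Proof of Theorem B.** First suppose that $\varphi,\psi\in C_c^\infty(\mathbb R^{2n})$ have $C^2$ norms at most one. Take smooth functions $d_j>d$ that are bounded in $C^{2,\gamma}$ and converge to $d$ in $C^2$, by mollifying and adding small constants. By Lemmas 1 and 2, the solutions on $\{d_j>0\}$ converge to $u$ uniformly on $\Omega$. So (4) gives $|D^2u|\le C/d$. By homogeneity of $F$, for arbitrary smooth compactly supported data,
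$$|D^2u|\le C\big(\|\varphi\|_{C^2}+\|\psi\|_{C^2}\big)/d.$$

For general data, normalize so that $\|\varphi\|_{\mathrm{Lip}_\alpha}+\|\psi\|_{\mathrm{Lip}_\alpha}=1$. Extend both functions with compact support and mollify them at scale $h$, with $h$ in a bounded range. The corresponding solutions $u_h$ on $\Omega$ satisfy
$$|u-u_h|\le Ch^\alpha,\qquad |D^2u_h|\le Ch^{\alpha-2}/d.$$
For $|y|\le\frac12\operatorname{dist}(z,\partial\Omega)$, it follows that
$$|u(z+y)+u(z-y)-2u(z)|\le Ch^\alpha+Ch^{\alpha-2}|y|^2/d(z).$$
Take $h=|y|/\sqrt{d(z)}$. The last assertion of the theorem is the standard characterization of $\mathrm{Lip}_\alpha$, $\alpha\ne1$, by second differences. ∎

**Remark.** The proofs use only (2) and invariance under a closed subgroup of the orthogonal group that is transitive on the sphere. So Theorems A and B also hold for real equations $f(\lambda(D^2u))=\psi$, on domains with a defining function satisfying $\lambda(D^2\rho)\in\Gamma$.

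## 7. Sharpness: proof of Theorem C

Let $1<\alpha<2$. We give three examples. In each, one datum has the regularity required in Theorem A, the other two are smooth, and $u\notin\mathrm{Lip}_{\alpha'}(\overline\Omega)$ for every $\alpha'>\alpha$. Theorem C follows by using these examples with a slightly smaller exponent.

In (a) and (b), assume $(1,0,\dots,0)\notin\Gamma$ and take $\psi=0$. Then every continuous subharmonic function of $z_1$ alone solves the equation. Indeed, its upper tests have $Hq\ge0$. For a lower test, $Hq$ has at most one positive eigenvalue, so $\lambda(Hq)\notin\Gamma$.

**(a) Boundary values.** This example is of a classical type; compare [BT]. On the ball $\{|z|^2<2\operatorname{Re}z_1\}$, the solution $u=(2\operatorname{Re}z_1)^\alpha$ has boundary values $|z|^{2\alpha}\in\mathrm{Lip}_{2\alpha}$. It is no better than $\mathrm{Lip}_\alpha$ at $0$.

**(b) The domain.** Let $T$ be the inverse of $x\mapsto x+x^\alpha$ on $[0,\infty)$. Put
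$$\rho=T(|z|^2)-\operatorname{Re}z_1,\qquad \Omega=\{\rho<0\}.$$
This is a bounded solid of revolution about the real $z_1$-axis. Its boundary meets the axis at $0$ and at the point $x_*$ with $x_*=1+x_*^{\alpha-1}$. The gradient of $\rho$ can vanish only on the axis. It is nonzero at $0$, and also at $x_*$, because $2x_*>1+\alpha x_*^{\alpha-1}$.

The eigenvalues of $H\rho$ are $T'(y)>0$ and $(yT'(y))'$, evaluated at $y=|z|^2$. With $x=T(y)$ and $w=x^{\alpha-1}$,
$$\frac{d}{dx}\big(yT'(y)\big)=\frac{1+\alpha(3-\alpha)w+\alpha w^2}{(1+\alpha w)^2}>0.$$
So $\rho$ is strictly plurisubharmonic.

Near zero, $T(y)=y\,\Theta(y^{\alpha-1})$, where $\Theta$ is the smooth solution of $\Theta+t\Theta^\alpha=1$ with $\Theta(0)=1$. Hence $D^j\big(T(|z|^2)-|z|^2\big)=O(|z|^{2\alpha-j})$ for all $j$, and $\rho\in\mathrm{Lip}_{2\alpha}$.

For the smooth datum $\varphi=|z|^2$, the solution is $u=\operatorname{Re}z_1+(\operatorname{Re}z_1)^\alpha$. Again it is no better than $\mathrm{Lip}_\alpha$ at $0$.

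**(c) The right-hand side.** Take $f=\min_i\lambda_i$ on $\Gamma_n$. On the unit ball, let $\varphi=0$ and $\psi=2-|z_1|^\alpha\ge1$. Put $w=|z_1|^\alpha(1-|z|^2)^2$. Where $z_1\ne0$,
$$Hw\ge w\,H\log w=2w\,H\log(1-|z|^2)\ge-2|z_1|^\alpha I.$$
Where $z_1=0$, the function $w$ has no $C^2$ upper test. So $2(|z|^2-1)+w/2$ is a subsolution, and it lies below $u$.

For every $\epsilon>0$, the function $u-(2-\epsilon)|z|^2$ is plurisubharmonic near $\{z_1=0\}$. The maximum principle on this slice gives $u(0)\le-2$. Therefore, with $e_1=(1,0,\dots,0)$ and $0<t<1$,
$$u(te_1)+u(-te_1)-2u(0)\ge t^\alpha(1-t^2)^2.$$
So $u$ is no better than $\mathrm{Lip}_\alpha$, even in the interior. ∎

The solutions $u=|z_1|^\alpha$, $0<\alpha<2$, show that the local exponent in Theorem B is also sharp. Finally, the range $\alpha\le2$ cannot be extended. The example of Gamelin and Sibony [GS],
$$u=\big((|z_1|^2-\tfrac12)^+\big)^2+\big((|z_2|^2-\tfrac12)^+\big)^2,$$
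solves the homogeneous Monge–Ampère equation on the unit ball of $\mathbb C^2$ with smooth boundary values, and is not $C^2$.
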